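\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\abr}[1]{\left\langle #1 \right\rangle}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{The Exact Fourier Decay on Explicit Salem Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all monotone rates of Fourier decay for measures on the explicit Salem sets of Kaufman, Hambrook, and Fraser--Hambrook. If such a set has dimension $s$, it carries a probability measure with $|\widehat{\mu}(\xi)| \lesssim g(|\xi|)$ if and only if $\int_2^\infty g(t)t^{s/2-1}(\ln t)^{-1}dt=\infty$. Thus $|\xi|^{-s/2}(\ln\ln|\xi|)^{-\gamma}$ is attained exactly when $\gamma \leq 1$. We also give a criterion for general approximation functions, including arbitrarily rapidly decreasing ones. This answers a question of Fraser and Nguyen away from the Dirichlet exponent.
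\end{abstract}

\section{Introduction}

\subsection{Basic Notation}

We write $|x|$ for the maximum norm on $\RR^d$ and $\abr{x,y}$ for the standard inner product. The notation $X \lesssim Y$, or $Y \gtrsim X$, means that $X \leq CY$ for a constant $C$. Measures are finite positive Borel measures, and $\widehat{\mu}(\xi)=\int e^{-2\pi i\abr{\xi,x}}d\mu(x)$. Periodic means $\ZZ^d$-periodic, and the Fourier coefficients of a periodic function $f$ are $\widehat f(\ell)$, $\ell\in\ZZ^d$.

A \emph{rate} is a non-increasing function $g:[0,\infty)\to(0,\infty)$. It is \emph{doubling} if $g(t)\lesssim g(2t)$ for all $t$. A measure $\mu$ \emph{has decay $g$} if
$$
|\widehat{\mu}(\xi)|\lesssim g(|\xi|) \quad \forall \xi\in\RR^d.
$$

\subsection{Background}

A Borel set of Hausdorff dimension $s<d$ in $\RR^d$ supports no probability measure with $|\widehat\mu(\xi)|\lesssim|\xi|^{-b}$ for any $b>s/2$. It is a Salem set if every $b<s/2$ does occur. The earliest Salem sets of fractional dimension were random. Kaufman \cite{Kaufman} found explicit ones. For $\tau>1$, the real numbers $x$ for which $|qx-r|\leq|q|^{-\tau}$ has infinitely many integer solutions form a set of dimension $2/(1+\tau)$, and he constructed a measure on it with $\widehat\mu(\xi)=o(|\xi|^{-1/(1+\tau)}\ln|\xi|)$.

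Hambrook \cite{Hambrook} carried this over to the plane. Regard $\RR^2$ as $\mathbb{C}$, and let
$$
E_*(\tau)=\{x\in\RR^2: |qx-r|\leq|q|^{-\tau}\text{ for infinitely many } (q,r)\in\ZZ[i]^2,\ q\neq0\}.
$$
The main theorem of \cite{Hambrook} provides a measure on $E_*(\tau)$ with
$$
|\widehat\mu(\xi)|\lesssim|\xi|^{-2/(1+\tau)}\exp(\ln|\xi|/\ln\ln|\xi|)
$$
for large $\xi$. The same paper reduces the last factor to $\ln|\xi|\ln\ln|\xi|$ by working on the subset $E_*(P,\tau)$ in which $q$ must be a Gaussian prime. Only $\tau>1$ is of interest, since $E_*(1)=\RR^2$ by Minkowski's theorem. Fraser and Hambrook \cite{FH} then used number fields of degree $n$ to obtain Salem sets in $\RR^n$, with decay $|\xi|^{-n/(1+\tau)}\exp(O(\ln|\xi|/\ln\ln|\xi|))$. Further deterministic Salem sets appear in \cite{FHR}, \cite{FWZ}, \cite{LSX}.

The best decay we know of on these Diophantine sets is due to Fraser and Nguyen \cite{FN}, and is on the line. They distribute mass over primes of many different sizes, with weights $1/(p\chi(p))$, where $\chi$ grows slowly and $\sum_p1/(p\chi(p))=\infty$. On Kaufman's set this gives decay $|\xi|^{-1/(1+\tau)}\omega(|\xi|)/\chi(|\xi|^{1/(1+\tau)})$ for any $\omega$ increasing to infinity, for example
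$$
|\xi|^{-1/(1+\tau)}\frac{\ln\ln\ln|\xi|}{\ln\ln|\xi|}.
$$
They ask exactly which rates are possible on the $\psi$-well-approximable numbers, and leave the question open \cite[Section 1.2]{FN}.

The known obstruction comes from estimating the mass near the fractions with a given denominator and applying the Borel--Cantelli lemma. See Pollington, Velani, Zafeiropoulos, and Zorin \cite{PVZZ}, Hambrook and Yu \cite{HY}, and Cai and Hambrook \cite{CH}. This is enough to identify Fourier dimensions; for recent results on those, see \cite{HLW}, \cite{TZ}. On Kaufman's set, however, the argument excludes a rate $g$ only if $\sum_q g(q^{1+\tau})<\infty$, as for $g(t)=t^{-1/(1+\tau)}(\ln t)^{-1-\epsilon}$. So a full logarithm separates the constructions from the obstruction, even in $\RR$.

\subsection{Statement of Results}

We close this gap in every dimension. Let $K$ be a number field of degree $n$ with ring of integers $\OO$. Fix an integral basis, and use it to identify $\OO$ with $\ZZ^n$ and $K$ with $\QQ^n$. Fix an integer $m\geq1$ and put $d=mn$, so that $K^m\subseteq\RR^d$. For $\psi:[1,\infty)\to(0,\infty)$, define
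$$
E(\psi)=\{x\in\RR^d:|x-r/q|\leq\psi(|q|)\text{ for infinitely many }(q,r)\in(\OO\setminus\{0\})\times\OO^m\}.
$$
When $m=1$ and $\psi(t)=t^{-1-\tau}$ with $\tau>1$, this is the Salem set of \cite{FH}, of dimension $2n/(1+\tau)$. When $K=\QQ$, it is the set of simultaneously approximable vectors in $\RR^m$.

\begin{thm}\label{main}
Let $\tau>1/m$ and $a=n/(1+\tau)$. Let $E=E(\psi)$ with $\psi(t)=ct^{-1-\tau}$, $c>0$. If $(n,m)=(2,1)$, we also allow $E=E_*(\tau)$ and $E=E_*(P,\tau)$. Let $g$ be any rate, and consider
\begin{equation}\label{test}
\int_2^\infty\frac{g(t)\,t^{a}}{t\ln t}\,dt.
\end{equation}
\begin{itemize}
\item[(a)] If \eqref{test} converges, then $\mu(E)=0$ for every measure $\mu$ with decay $g$.
\item[(b)] If \eqref{test} diverges, then there is a probability measure $\mu$ with decay $g$ and $\mu(E)=1$. If moreover $g$ is doubling and $B$ is any closed ball, we can arrange that $\supp\mu\subseteq E\cap B$.
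\end{itemize}
\end{thm}

The following special case sharpens the main theorems of \cite{Hambrook} and \cite{FH}.

\begin{thm}\label{loglog}
With $E$ and $a$ as in Theorem \ref{main}, for each closed ball $B$ some probability measure supported in $E\cap B$ satisfies
$$
|\widehat\mu(\xi)|\lesssim\frac{|\xi|^{-a}}{\ln\ln|\xi|}\quad\forall\xi\in\RR^d,\ |\xi|\geq16.
$$
For each $\epsilon>0$, no measure with $\mu(E)>0$ satisfies this bound with $(\ln\ln|\xi|)^{1+\epsilon}$ in place of $\ln\ln|\xi|$.
\end{thm}

Theorem \ref{main} follows from a criterion for general $\psi$. Assume there are $M_0\geq1$ and $\sigma>1$ such that
\begin{equation}\label{mono}
\psi(M_0)\leq1/e \quad\text{and}\quad t^\sigma\psi(t)\text{ is non-increasing on }[M_0,\infty).
\end{equation}
For $j\geq0$, define
$$
L_j=\frac1{\psi(M_j)},\qquad M_{j+1}=\max\{2M_j,(\ln L_j)^{1/n}\},\qquad D_j=\frac{M_{j+1}^n}{\ln L_j},
$$
and for a rate $g$ put
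$$
S(\psi,g)=\sum_{j=0}^\infty D_j\,g(L_j).
$$
If $\ln(1/\psi(t))\lesssim t^n$, then $2M_j\leq M_{j+1}\lesssim M_j$, and Cauchy condensation shows that
\begin{equation}\label{condense}
S(\psi,g)=\infty\iff\int_{M_0}^\infty\frac{g(1/\psi(t))}{\ln(1/\psi(t))}\,t^{n-1}dt=\infty.
\end{equation}

\begin{thm}\label{general}
Assume \eqref{mono}, and let $g$ be any rate.
\begin{itemize}
\item[(a)] Suppose $\psi(t)\lesssim t^{-\rho}$ on $[M_0,\infty)$ for some $\rho>1+1/m$. If $S(\psi,g)<\infty$, then $\mu(E(\psi))=0$ for every measure $\mu$ with decay $g$.
\item[(b)] If $S(\psi,g)=\infty$, then there is a probability measure $\mu$ with decay $g$ and $\mu(E(\psi))=1$. If moreover $g$ is doubling and $B$ is any closed ball, we can arrange that $\supp\mu\subseteq E(\psi)\cap B$.
\end{itemize}
\end{thm}

For $d=1$ this covers every $\psi$ allowed in \cite[Theorem 2.1]{FN}. It also covers arbitrarily rapid approximation, for which \cite{FN} obtains $\widehat\mu(\xi)\to0$. For example, let $d=1$. If $\psi(t)=\exp(-t^\beta)$ with $0<\beta<1$, then decay $(\ln|\xi|)^{-\gamma}$ is attained exactly when $\gamma\leq1/\beta-1$. If $\psi(t)=e^{-t}$, then decay $(\ln\ln|\xi|)^{-\gamma}$ is attained exactly when $\gamma\leq1$.

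Some upper bound on $\psi$ is needed in (a), because $E(\psi)=\RR$ when $d=1$ and $\psi(t)=t^{-2}$. We do not determine the criterion in the boundary range $\psi(t)=t^{-1-1/m-o(1)}$. Some regularity of $g$ is needed for compact support in (b), as we show in Section \ref{deduce}.

The main new point is (a), which says that composite denominators are of no help, although they outnumber the primes by a logarithmic factor. To prove it, we replace the denominators by a logarithmically smaller family of common multiples before applying the Borel--Cantelli lemma. Part (b) uses Kaufman's product construction, as organized in \cite{Hambrook}, and Fraser and Nguyen's idea of mixing many scales of primes. When $d=1$ and $\psi$, $g$ are regular and of polynomial size, (b) is essentially their theorem. To reach all monotone $g$, we use products of trigonometric polynomials, in the manner of Riesz products.

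Section \ref{lattices} contains preliminaries. We prove Theorem \ref{general}(a) in Sections \ref{covering} and \ref{BC}, and Theorem \ref{general}(b) in Sections \ref{function}, \ref{recursion}, and \ref{measure}. Theorems \ref{main} and \ref{loglog} are deduced in Section \ref{deduce}.

\section{Proof of Theorem \ref{general}: The Lattices $\Lambda_\fa$}\label{lattices}

From \eqref{mono} and the definitions,
\begin{equation}\label{growth}
L_{j+1}\geq2^\sigma L_j\geq e,\qquad D_j=\max\Big\{1,\frac{2^nM_j^n}{\ln L_j}\Big\},\qquad D_{j+1}\leq2^nD_j.
\end{equation}

An ideal always means a non-zero ideal of $\OO$. Its norm is $\Nm\fa$, and $\fp$ denotes a prime ideal. We use two classical facts (see \cite[Section 8.4]{MV}). There are $\lesssim X$ ideals of norm at most $X$, and by Landau's prime ideal theorem
\begin{equation}\label{PIT}
\vartheta(X):=\sum_{\Nm\fp\leq X}\ln\Nm\fp=X+O(X/\ln X)\quad\forall X\geq2.
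\end{equation}
Partial summation then gives
\begin{equation}\label{mertens}
\sum_{z<\Nm\fp\leq Z}\frac1{\Nm\fp}=\ln\frac{\ln Z}{\ln z}+O(1)\quad\text{for } 2\leq z\leq Z.
\end{equation}

For an ideal $\fa$ and $\delta>0$, define
$$
\Lambda_\fa=(\fa^{-1})^m\subseteq\RR^d,\qquad V(\fa,\delta)=\{x\in\RR^d:|x-\lambda|\leq\delta\text{ for some }\lambda\in\Lambda_\fa\}.
$$
The lattice $\Lambda_\fa$ contains $\ZZ^d$ with index $(\Nm\fa)^m$, so its dual lattice $\Lambda_\fa^*$ lies in $\ZZ^d$. Note that $\Lambda_{q\OO}=\{r/q:r\in\OO^m\}$, and that $\Lambda_\fa\subseteq\Lambda_\fc$ if $\fa\mid\fc$. The next lemma turns membership in the dual lattice into divisibility, as in \cite{FH}.

\begin{lemma}\label{algebra}
There is a constant $C_0\geq1$ with the following properties.
\begin{itemize}
\item[(i)] $\Nm(q\OO)\leq(C_0|q|)^n$ for all non-zero $q\in\OO$.
\item[(ii)] Every ideal $\fa$ contains an element $q_\fa$ with $C_0^{-1}(\Nm\fa)^{1/n}\leq|q_\fa|\leq(\Nm\fa)^{1/n}$.
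\item[(iii)] For each non-zero $\ell\in\ZZ^d$ there is an ideal of norm at most $(C_0|\ell|)^n$ which is divisible by every $\fa$ with $\ell\in\Lambda_\fa^*$.
\end{itemize}
\end{lemma}

\begin{proof}
Each of the $n$ conjugates of $q$ has modulus $\lesssim|q|$, which gives (i). The ideal $\fa$ has index $\Nm\fa$ in $\ZZ^n$, so by Minkowski's theorem it contains $q_\fa\neq0$ with $|q_\fa|\leq(\Nm\fa)^{1/n}$. Since $\fa\mid q_\fa\OO$, the lower bound in (ii) follows from (i).

For (iii), let $\ell'\in\ZZ^n$ be one of the non-zero blocks of $\ell\in(\ZZ^n)^m$. Put $\alpha=\sum_i\ell_i'\omega_i^*$, where $(\omega_i^*)$ is dual to the integral basis under the trace form. Then $\abr{\ell',x}=\Tr(\alpha x)$ for $x\in K$. If $\fd$ is the different, $\alpha\fd$ is therefore an integral ideal, and its norm is $\lesssim|\ell|^n$. If $\ell\in\Lambda_\fa^*$, then $\Tr(\alpha\fa^{-1})\subseteq\ZZ$. This means $\alpha\fa^{-1}\subseteq\fd^{-1}$, that is, $\fa\mid\alpha\fd$.
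\end{proof}

For a Schwartz function $\phi$ and $L>0$, Poisson summation gives
\begin{equation}\label{poisson}
\Phi_{\fa,L}(x):=\frac{L^d}{(\Nm\fa)^m}\sum_{\lambda\in\Lambda_\fa}\phi(L(x-\lambda))=\sum_{\ell\in\Lambda_\fa^*}\widehat\phi(\ell/L)e^{2\pi i\abr{\ell,x}}.
\end{equation}

\section{Proof of Theorem \ref{general}(a): A Covering Lemma}\label{covering}

Say that a family of ideals \emph{covers} $\fa$ if $\fa$ divides one of its members.

\begin{lemma}\label{cover}
For all $X\geq1$ and $H\geq2$, the ideals of norm at most $X$ are covered by a family of $\lesssim1+X/\ln H$ ideals of norm at most $XH$. The implied constant depends only on $K$.
\end{lemma}

For $K=\QQ$, with $H$ fixed and $X\to\infty$, this is a theorem of Erd\H{o}s and Spencer \cite{ES}. We need $H$ to be a power of $X$ or larger, so we give a full proof. It relies on a standard sieve bound. Let $\mathcal R(Z,z)$ be the set of squarefree ideals of norm at most $Z$ whose prime factors all have norm greater than $z$.

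\begin{lemma}\label{sieve}
If $2\leq z\leq Z$, then $\#\mathcal R(Z,z)\lesssim Z/\ln z$.
\end{lemma}

\begin{proof}
Write $\mathcal R=\mathcal R(Z,z)$. For $\fc\in\mathcal R$ we have $\ln Z\leq Z/\Nm\fc+\sum_{\fp\mid\fc}\ln\Nm\fp$. Sum over $\fc$, writing $\fc=\fp\fb$ in the second term. By \eqref{PIT} and \eqref{mertens},
$$
\#\mathcal R\cdot\ln Z\leq\sum_{\fb\in\mathcal R}\Big(\frac Z{\Nm\fb}+\vartheta\Big(\frac Z{\Nm\fb}\Big)\Big)\lesssim Z\prod_{z<\Nm\fp\leq Z}\Big(1+\frac1{\Nm\fp}\Big)\lesssim Z\,\frac{\ln Z}{\ln z}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{cover}]
If $X$ or $H$ is bounded by a constant, the family of all ideals of norm at most $X$ will do. So assume both are large.

\textbf{Step 1:} \emph{If $H\leq X$, the squarefree ideals of norm at most $X$ are covered by $\lesssim X/\ln H$ ideals of norm at most $XH$.}

Fix $C$ with $\vartheta(t)\leq Ct$ for all $t>0$. Put
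$$
y=H^{1/(C+4)},\qquad T=\ln y,\qquad T_i=2^iT.
$$
Let $I$ be the largest integer with $T_{I+1}\leq y$, and put $z=T_{I+1}$. Then $I+1\lesssim T\lesssim\ln z$ and $y^3\leq X$. Let $\fe$ be the product of all primes of norm at most $T$, so that $\Nm\fe\leq y^C$. Call $\fp$ \emph{medium} if $T<\Nm\fp\leq z$.

For $0\leq i\leq I$, list the primes with $T_i<\Nm\fp\leq T_{i+1}$. Cut the list into groups, ending a group as soon as the norm of its product exceeds $y$. Let $\mathcal B_i$ be the set of products of the groups. Every member of $\mathcal B_i$ has norm at most $y^2$, and all but possibly one have norm greater than $y$. Hence
$$
\#\mathcal B_i\leq1+\vartheta(T_{i+1})/T\lesssim2^i.
$$
Our family consists of the ideals of the following three types:
\begin{align*}
&\fe\fc, &&\fc\in\mathcal R(X,z);\\
&\fe\fb\fc, &&0\leq i\leq I,\quad\fb\in\mathcal B_i,\quad\fc\in\mathcal R(X/T_i,z);\\
&\fe\fb\fb'\fc, &&0\leq h\leq i\leq I,\quad\fb\in\mathcal B_h,\quad\fb'\in\mathcal B_i,\quad\fc\in\mathcal R(X/(T_hT_i),T_i).
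\end{align*}
They all have norm at most $y^{C+4}X=XH$.

Let $\fa$ be squarefree with $\Nm\fa\leq X$. The product of its prime factors of norm at most $T$ divides $\fe$. If $\fa$ has no medium prime factor, it divides an ideal of the first type. If it has exactly one, it divides an ideal of the second type. Otherwise, take two medium prime factors of smallest norm, and let $\fb\in\mathcal B_h$ and $\fb'\in\mathcal B_i$, with $h\leq i$, be the products of their groups. All the other prime factors of $\fa$ of norm greater than $T$ have norm greater than $T_i$. So $\fa$ divides an ideal of the third type.

Since $X/y^2\geq y$, Lemma \ref{sieve} applies to each set $\mathcal R$ above. Using $\ln T_i\gtrsim i+1$, we find that the size of the family is
\begin{align*}
&\lesssim\frac XT+\sum_{i=0}^I\frac{2^iX}{T_iT}+\sum_{0\leq h\leq i\leq I}\frac{2^{h+i}X}{T_hT_i\ln T_i}\\
&=\frac XT+\frac{(I+1)X}{T^2}+\frac X{T^2}\sum_{i=0}^I\frac{i+1}{\ln T_i}\lesssim\frac XT\lesssim\frac X{\ln H}.
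\end{align*}

\textbf{Step 2:} \emph{The lemma holds if $H\leq X^{1/2}$.}

Every ideal has the form $\fb^2\fa$ with $\fa$ squarefree. For each $\fb$ with $\Nm\fb\leq X^{1/4}$, apply Step 1 with $X/(\Nm\fb)^2\geq H$ in place of $X$, and multiply the resulting family by $\fb^2$. As $\sum_\fb(\Nm\fb)^{-2}<\infty$, this produces $\lesssim X/\ln H$ ideals of norm at most $XH$. The number of ideals of norm at most $X$ that remain is
$$
\lesssim\sum_{\Nm\fb>X^{1/4}}\frac X{(\Nm\fb)^2}\lesssim X^{3/4}\lesssim\frac X{\ln H},
$$
and we add them to the family.

\textbf{Step 3:} \emph{The lemma holds if $H>X^{1/2}$.}

Step 2 gives a covering family of $\lesssim X/\ln X$ ideals of norm at most $X^{3/2}$. Let $k=\lfloor\ln(XH)/\ln(X^{3/2})\rfloor$. Then $k\geq1$ and $k\gtrsim\ln H/\ln X$. Multiplying the members together in groups of $k$ (the last group may be smaller) gives $\lesssim1+X/\ln H$ ideals of norm at most $XH$.
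\end{proof}

\section{Proof of Theorem \ref{general}(a): The Borel--Cantelli Argument}\label{BC}

Let $\mu$ have decay $g$. The next estimate is an analogue for ideals of the lattice lemmas in \cite{HY} and \cite{CH}. What matters is that its second term does not depend on $\fa$.

\begin{lemma}\label{mass}
For every ideal $\fa$ and every $L\geq1$,
$$
\mu(V(\fa,1/L))\lesssim\frac{(\Nm\fa)^m}{L^d}+\frac1{L^d}\int_{|\xi|\leq L}g(|\xi|)\,d\xi.
$$
\end{lemma}

\begin{proof}
Take a Schwartz function $\phi\geq0$ with $\phi\geq1$ on $[-1,1]^d$ and $\supp\widehat\phi\subseteq[-1,1]^d$. Then $(\Nm\fa)^mL^{-d}\Phi_{\fa,L}$ majorizes the indicator function of $V(\fa,1/L)$. Integrating \eqref{poisson}, we get
$$
\mu(V(\fa,1/L))\lesssim\frac{(\Nm\fa)^m}{L^d}\Big(1+\sum_{\ell\in\Lambda_\fa^*,\ 0<|\ell|\leq L}g(|\ell|)\Big).
$$
By Lemma \ref{algebra}(iii), non-zero vectors of $\Lambda_\fa^*$ have norm at least $u=(\Nm\fa)^{1/n}/C_0$. So the open cubes of side $u$ centered at the points of $\Lambda_\fa^*$ are disjoint. Each has volume $(\Nm\fa)^m/C_0^d$. On the cube centered at $\ell\neq0$ we have $|\xi|\leq2|\ell|$, hence $g(|\ell|)\leq g(|\xi|/2)$. Therefore
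$$
(\Nm\fa)^m\sum_{\ell\in\Lambda_\fa^*,\ 0<|\ell|\leq L}g(|\ell|)\lesssim\int_{|\xi|\leq2L}g(|\xi|/2)\,d\xi=2^d\int_{|\xi|\leq L}g(|\xi|)\,d\xi.\qedhere
$$
\end{proof}

Now assume the hypotheses of Theorem \ref{general}(a). Define
$$
X_j=(C_0M_{j+1})^n,\qquad V_j=\bigcup_{\Nm\fa\leq X_j}V(\fa,1/L_j).
$$
If $|x-r/q|\leq\psi(|q|)$ and $M_j\leq|q|<M_{j+1}$, then $x\in V_j$ by Lemma \ref{algebra}(i). For fixed $x$ and $q$ there are only finitely many such $r$. So every point of $E(\psi)$ lies in infinitely many $V_j$, and it suffices to prove that $\sum_j\mu(V_j)<\infty$.

Since $\rho>1+1/m$, we can fix $\eta>0$ so small that
$$
\epsilon:=d-n(m+1)/\rho-m\eta>0.
$$
For large $j$, apply Lemma \ref{cover} with $X=X_j$ and $H=L_j^\eta$. It shows that $V_j$ is contained in a union of $\lesssim D_j$ sets $V(\fc,1/L_j)$ with $\Nm\fc\leq X_jL_j^\eta$. By Lemma \ref{mass},
\begin{equation}\label{Vj}
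\mu(V_j)\lesssim D_jX_j^mL_j^{m\eta-d}+\frac{D_j}{L_j^d}\int_{|\xi|\leq L_j}g(|\xi|)\,d\xi.
\end{equation}
The bound $\psi(t)\lesssim t^{-\rho}$ gives $M_j\lesssim L_j^{1/\rho}$, and hence $M_{j+1}\lesssim L_j^{1/\rho}$. Also $D_j\leq M_{j+1}^n$. So the first term in \eqref{Vj} is $\lesssim L_j^{-\epsilon}$, which is summable.

The integral in \eqref{Vj} is $\lesssim1+\sum_{i<j}L_{i+1}^dg(L_i)$. By \eqref{growth} and $\sigma d>n$, we have $\sum_jD_jL_j^{-d}<\infty$ and
$$
\sum_{j>i}D_j\Big(\frac{L_{i+1}}{L_j}\Big)^d\leq D_i\sum_{k=1}^\infty2^{nk-\sigma d(k-1)}\lesssim D_i.
$$
Thus the second terms in \eqref{Vj} have sum $\lesssim1+S(\psi,g)<\infty$. This proves Theorem \ref{general}(a).

\section{Proof of Theorem \ref{general}(b): The Function $G$}\label{function}

Assume $S(\psi,g)=\infty$, and normalize so that $g(0)=1$. We prove the two assertions of (b) together, and call them the \emph{general case} and the \emph{doubling case}. In the doubling case there is $\kappa\geq0$ such that
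\begin{equation}\label{doubling}
g(s)\lesssim(t/s)^\kappa g(t)\quad\text{for }0<s\leq t.
\end{equation}
Fix a Schwartz function $\phi\geq0$ with $\int\phi=1$. In the general case require $\supp\widehat\phi\subseteq[-1/2,1/2]^d$. In the doubling case require instead $\supp\phi\subseteq[-1,1]^d$. Define $\Phi_{\fa,L}$ by \eqref{poisson} with this $\phi$. For $R\geq1$, let
$$
Y(R)=\{x\in\RR^d:|x-r/q|\leq\psi(|q|)\text{ for some }(q,r)\in\OO\times\OO^m\text{ with }|q|\geq R\}.
$$

\begin{lemma}\label{block}
For every $\eta>0$ and $R\geq1$, there are smooth periodic functions $G,f\geq0$ and a closed set $U\subseteq Y(R)$ such that
\begin{gather}
\widehat G(0)=1,\qquad\widehat G(\ell)=0\quad\text{for }0<|\ell|\leq R,\label{G1}\\
|\widehat G(\ell)|\leq\eta\,g(2|\ell|)\quad\text{for }\ell\neq0,\label{G2}\\
f=1\text{ on }\RR^d\setminus U,\qquad\int_{[0,1]^d}fG\leq\eta.\label{G3}
\end{gather}
In the general case $G$ is a trigonometric polynomial. In the doubling case $\supp G\subseteq U$.
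\end{lemma}

\begin{proof}
Choose $A\geq1$ with $\int_{|x|>A}\phi\leq\eta$. For $j\geq1$, let
$$
\mathcal P_j=\Big\{\fp:\frac{M_{j-1}}{2A}<(\Nm\fp)^{1/n}\leq\frac{M_j}{2A}\Big\},\qquad\vartheta_j=\sum_{\fp\in\mathcal P_j}\ln\Nm\fp.
$$
These sets are disjoint. By \eqref{PIT} and $M_{j-1}\leq M_j/2$, we can fix $J\geq1$ so large that $\vartheta_j\gtrsim M_j^n$ for all $j\geq J$, and
\begin{equation}\label{J}
M_{J-1}\geq2AC_0\max\{R,M_0\}.
\end{equation}
Let $J'\geq J$ be chosen later. Below, $j$ ranges over $J\leq j\leq J'$, and implied constants may depend on $A$ but not on $J'$ or $\ell$. Define
$$
W=\sum_jD_jg(L_j),\qquad G=\frac1W\sum_j\frac{D_jg(L_j)}{\vartheta_j}\sum_{\fp\in\mathcal P_j}(\ln\Nm\fp)\,\Phi_{\fp,L_j},
$$
$$
U=\bigcup_j\bigcup_{\fp\in\mathcal P_j}V(\fp,2A/L_j),\qquad U'=\bigcup_j\bigcup_{\fp\in\mathcal P_j}V(\fp,A/L_j).
$$
Since $G$ is a convex combination of the functions $\Phi_{\fp,L_j}$, we have $\widehat G(0)=1$. The last two assertions of the lemma follow from \eqref{poisson} and the choice of $\phi$.

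Let $\fp\in\mathcal P_j$. By Lemma \ref{algebra}(ii) and \eqref{J}, $\max\{R,M_0\}\leq|q_\fp|\leq M_j/(2A)$. So $\psi(|q_\fp|)\geq2A/L_j$ by \eqref{mono}. Every point of $\Lambda_\fp$ has the form $r/q_\fp$ with $r\in\OO^m$. Hence $U\subseteq Y(R)$.

The set $U'$ has positive distance from the complement of $U$. So there is a smooth periodic $f$ with $0\leq f\leq1$ that equals $0$ on $U'$ and $1$ off $U$. For $\fp\in\mathcal P_j$,
$$
\int_{[0,1]^d}f\,\Phi_{\fp,L_j}=\frac1{(\Nm\fp)^m}\sum_{\lambda\in\Lambda_\fp/\ZZ^d}\int_{\RR^d}f(\lambda+x/L_j)\phi(x)\,dx\leq\int_{|x|>A}\phi\leq\eta.
$$
This proves \eqref{G3}.

Now fix a non-zero $\ell\in\ZZ^d$, and put
$$
t=2|\ell|,\qquad v_j=\sum_{\fp\in\mathcal P_j:\ \ell\in\Lambda_\fp^*}\ln\Nm\fp,\qquad b_j=\frac{D_jv_j}{\vartheta_j}.
$$
By \eqref{poisson},
\begin{equation}\label{Ghat}
W\widehat G(\ell)=\sum_jg(L_j)\,b_j\,\widehat\phi(\ell/L_j).
\end{equation}
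If $|\ell|\leq R$, then every $v_j$ vanishes by Lemma \ref{algebra}(iii) and \eqref{J}. This proves \eqref{G1}. For any $\ell\neq0$, Lemma \ref{algebra}(iii) and unique factorization of ideals give
\begin{equation}\label{budget}
\sum_jv_j\leq n\ln(C_0|\ell|)\lesssim\ln t.
\end{equation}
By \eqref{growth}, $b_j\lesssim v_j/\vartheta_j+v_j/\ln L_j$. Since $v_j\leq\vartheta_j$ and $\vartheta_j\gtrsim M_j^n\geq\ln L_{j-1}$, we obtain the two bounds
\begin{equation}\label{bj}
b_j\lesssim\frac{v_j}{\ln L_{j-1}},\qquad b_j\lesssim1+\frac{\ln t}{\ln L_j}.
\end{equation}
We split the sum \eqref{Ghat} into three ranges, and recall that $|\widehat\phi|\leq1$.

\textbf{Range 1:} $t\leq L_{j-1}$. Here $g(L_j)\leq g(t)$ and $b_j\lesssim v_j/\ln t$. By \eqref{budget}, these terms contribute $\lesssim g(t)$.

\textbf{Range 2:} $L_{j-1}<t\leq L_j$. There is at most one such $j$, and it has $g(L_j)\leq g(t)$ and $b_j\lesssim1$.

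\textbf{Range 3:} $L_j<t$. In the general case these terms vanish, because $|\ell/L_j|>1/2$. In the doubling case, \eqref{doubling}, \eqref{bj}, and the rapid decay of $\widehat\phi$ give
$$
g(L_j)\lesssim(t/L_j)^\kappa g(t),\qquad b_j\lesssim t/L_j,\qquad|\widehat\phi(\ell/L_j)|\lesssim(t/L_j)^{-\kappa-2}.
$$
So these terms contribute $\lesssim g(t)\sum_{L_j<t}L_j/t\lesssim g(t)$.

Altogether $|\widehat G(\ell)|\lesssim g(2|\ell|)/W$. Since $S(\psi,g)=\infty$, we have $W\to\infty$ as $J'\to\infty$. Thus \eqref{G2} holds once $J'$ is large enough.
\end{proof}

\section{Proof of Theorem \ref{general}(b): The Recursive Step}\label{recursion}

In the general case, call a non-negative Schwartz function $\chi$ \emph{admissible} if $\widehat\chi$ has compact support. In the doubling case, call it admissible if $\chi$ has compact support. If $\chi$ is admissible and $G$ comes from Lemma \ref{block}, then $\chi G$ is admissible.

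\begin{lemma}\label{step}
Let $\chi$ be admissible, $\delta>0$, and $k\geq1$. There are $G,f,U$ as in Lemma \ref{block} such that $U\subseteq Y(k)$, $\int_{\RR^d}f\chi G\leq\delta$, and
$$
|\widehat{\chi G}(\xi)-\widehat\chi(\xi)|\leq\delta\,g(|\xi|)\quad\forall\xi\in\RR^d.
$$
\end{lemma}

\begin{proof}
Apply Lemma \ref{block} with $R\geq k$ and a small $\eta$. In the general case take $R$ so large that $\supp\widehat\chi\subseteq[-R,R]^d$. Expanding $G$ in its Fourier series and using \eqref{G1} and \eqref{G2}, we have
$$
|\widehat{\chi G}(\xi)-\widehat\chi(\xi)|\leq\eta\sum_{|\ell|>R}g(2|\ell|)\,|\widehat\chi(\xi-\ell)|.
$$
In the general case, each non-zero term has $|\xi|\leq|\ell|+R\leq2|\ell|$, so $g(2|\ell|)\leq g(|\xi|)$. In the doubling case, $|\xi|/|\ell|\leq1+|\xi-\ell|$, so monotonicity and \eqref{doubling} give
$$
g(2|\ell|)\leq g(|\ell|)\lesssim(1+|\xi-\ell|)^\kappa g(|\xi|).
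$$
As $\widehat\chi$ is a Schwartz function, in both cases the sum is at most $C_\chi g(|\xi|)$, with $C_\chi$ independent of $\xi$ and $\eta$. Also, by \eqref{G3},
$$
\int_{\RR^d}f\chi G\leq\eta\,\sup_x\sum_{z\in\ZZ^d}\chi(x+z).
$$
It remains to take $\eta$ small in terms of $\chi$ and $\delta$.
\end{proof}

\section{Proof of Theorem \ref{general}(b): The Measure $\mu$}\label{measure}

Choose an admissible $\chi_0$ with $\int\chi_0=1$, supported in $B$ in the doubling case. Then $|\widehat{\chi_0}(\xi)|\lesssim g(|\xi|)$. In the general case this holds because $\widehat{\chi_0}$ has compact support, and in the doubling case because $g(t)\gtrsim(1+t)^{-\kappa}$.

For smooth periodic $f$, write $\|f\|=\sum_\ell|\widehat f(\ell)|$. For $k=1,2,\ldots$ in turn, apply Lemma \ref{step} with $\chi=\chi_{k-1}$ and
$$
\delta=\delta_k=2^{-k-1}\Big(1+\sum_{1\leq i<k}\|f_i\|\Big)^{-1}.
$$
Call the result $G_k,f_k,U_k$, and put $\chi_k=\chi_{k-1}G_k$. Then
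\begin{equation}\label{cauchy}
|\widehat{\chi_k}(\xi)-\widehat{\chi_{k-1}}(\xi)|\leq\delta_kg(|\xi|)\leq\delta_k\quad\forall\xi\in\RR^d.
\end{equation}
So $\widehat{\chi_k}$ converges uniformly. By L\'evy's continuity theorem, the measures $\chi_k\,dx$ converge weakly to a measure $\mu$ with
$$
|\widehat\mu(\xi)-\widehat{\chi_0}(\xi)|\leq\tfrac12g(|\xi|)\quad\forall\xi\in\RR^d.
$$
In particular, $\mu$ has decay $g$ and total mass at least $1/2$.

Since $\int f_i\chi_k=\sum_\ell\widehat{f_i}(\ell)\widehat{\chi_k}(-\ell)$, Lemma \ref{step} and \eqref{cauchy} give
$$
\mu(\RR^d\setminus U_i)\leq\int f_i\,d\mu\leq\int f_i\chi_i+\|f_i\|\sum_{k>i}\delta_k\leq2^{-i}.
$$
By the Borel--Cantelli lemma, $\mu$-almost every point lies in $U_i\subseteq Y(i)$ for all large $i$. Such a point belongs to $E(\psi)$.

In the doubling case, $\supp\chi_k$ lies in the closed set $B\cap U_i$ whenever $k\geq i$. Hence
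$$
\supp\mu\subseteq B\cap\bigcap_{i=1}^\infty U_i\subseteq B\cap E(\psi).
$$
Dividing $\mu$ by its total mass finishes the proof of Theorem \ref{general}.

\section{Proof of Theorems \ref{main} and \ref{loglog}}\label{deduce}

The function $\psi(t)=ct^{-1-\tau}$ satisfies the hypotheses of Theorem \ref{general} with $\sigma=\rho=1+\tau$ and $M_0$ large. The substitution $u=1/\psi(t)$ shows that the integral in \eqref{condense} diverges exactly when \eqref{test} does, whatever the value of $c$. This proves Theorem \ref{main} for $E(\psi)$.

Next take $K=\QQ(i)$ with basis $\{1,i\}$, and $m=1$. Comparing the maximum norm with the complex modulus gives
$$
E(\tfrac12t^{-1-\tau})\subseteq E_*(\tau)\subseteq E(2t^{-1-\tau}).
$$
So Theorem \ref{main} holds for $E_*(\tau)$, and part (a) holds for its subset $E_*(P,\tau)$. In $\ZZ[i]$, the element $q_\fp$ of Lemma \ref{algebra}(ii) can be taken to be a generator of $\fp$. All denominators used in Lemma \ref{block} are then Gaussian primes. Running the construction with $\psi(t)=\frac12t^{-1-\tau}$ therefore proves (b) for $E_*(P,\tau)$.

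For Theorem \ref{loglog}, let $\gamma>0$, let $g(t)=t^{-a}(\ln\ln t)^{-\gamma}$ for $t\geq16$, and let $g$ be constant on $[0,16]$. This is a doubling rate, and \eqref{test} diverges exactly when $\gamma\leq1$. Now apply Theorem \ref{main}.

Finally, we show that compact support cannot be required for every rate in Theorem \ref{main}(b). Let $t_0=2$ and $t_k=\exp(t_{k-1})$. Put $g=1$ on $[0,2]$ and $g=t_k^{-a/2}$ on $(t_{k-1},t_k]$. Then \eqref{test} diverges, while $\int_2^\infty t^{-2}\ln g(t)\,dt=-\infty$. If $\mu$ is a compactly supported probability measure, then $F(t)=\widehat\mu(t,0,\ldots,0)$ is a non-zero entire function of exponential type that is bounded on $\RR$. Every such function satisfies $\int_\RR(1+t^2)^{-1}\ln|F(t)|\,dt>-\infty$ \cite[Chapter III]{Koosis}. So $\mu$ does not have decay $g$.

\end{document}
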